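\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\W}{W^{s,p}(\Omega)}
\newcommand{\Wz}{W_0^{s,p}(\Omega)}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Density of test functions on arbitrary open sets]{A criterion for the density of test functions in fractional Sobolev spaces on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

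\begin{document}

\begin{abstract}
We study when $C_c^\infty(\Omega)$ is dense in $W^{s,p}(\Omega)$ for an open set $\Omega\subset\R^d$ with no regularity. We introduce a Wolff-type energy built from the volume of $\Omega$ in cubes. For $(1-s)p>d-1$ we prove that density holds if and only if $\partial\Omega$ carries no nonzero measure of finite energy. Together with a capacity criterion for $sp>1$, this solves the problem for all open sets when $d=1$, when $p>d$, and when $d=p=2$ and $s\neq1/2$. For all remaining parameters the energy criterion holds under a reverse doubling condition, and an example shows that it can fail without it. The results contain the density theorem of Dyda and Kijaczko and decide the critical case of the Koch snowflake, which they left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks for which open sets $\Omega$ the test functions are dense in the fractional Sobolev space $\W$. On a bounded Lipschitz domain this happens exactly when $sp\le1$, see \cite{Grisvard}. Dyda and Kijaczko \cite[Theorem 2]{DK} treated bounded open sets through the Assouad codimensions of $\partial\Omega$. They proved density when $sp$ is less than the lower codimension, and also in the case of equality if $p>1$ and the boundary is $(d-sp)$-homogeneous. They proved that density fails when $\Omega$ is plump and $sp$ exceeds the upper codimension. We replace these conditions by necessary and sufficient ones, for sets that need be neither plump nor bounded.

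Throughout, $\Omega\subset\R^d$ is nonempty and open, $0<s<1$, $1\le p<\infty$, $p'$ is the conjugate exponent, and
\[
N=d+sp,\qquad \mu(A)=|A\cap\Omega|.
\]
The space $\W$ consists of the real functions for which $\|u\|_{\W}=\|u\|_{L^p(\Omega)}+[u]_{\W}$ is finite, where
\[
[u]_{\W}^p=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{N}}\,dy\,dx.
\]
The closure of $C_c^\infty(\Omega)$ in it is $\Wz$. The letter $\nu$ always denotes a finite nonnegative Borel measure on $\R^d$ with compact support, and a set $E$ \emph{carries} $\nu$ if $\nu(\R^d\setminus E)=0$. For $x\in\R^d$, $r\ge0$ and a dyadic cube $Q$ with centre $x_Q$, put
\[
\lambda(x,r)=\int_\Omega\frac{dy}{(r+|x-y|)^{N}},\qquad \lambda(Q)=\lambda(x_Q,5\diam Q).
\]

\begin{defn}\label{def:energy}
For $j=0,1,2,\dots$ let $\Q_j$ be the family of the maximal dyadic cubes with $\lambda(Q)>2^j$ that meet $\overline\Omega$. We say that $\nu$ has \emph{finite energy} if it is carried by $\Omega^*=\{x:\lambda(x,0)=\infty\}$ and
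\[
\E(\nu)=\bigg\|\bigg(\frac{\nu(Q)}{(2^j\mu(3Q))^{1/p}}\bigg)_{j\ge0,\;Q\in\Q_j}\bigg\|_{\ell^{p'}}<\infty .
\]
\end{defn}

For $\Omega=\R^d$ this is the finiteness of the classical Wolff energy if $p>1$, and Frostman's condition if $p=1$. Our main result is the next theorem. Reverse doubling and $(s,p)$-null sets are defined in Section~\ref{sec:geom}. Null means Bessel capacity zero if $p>1$, and $\Hm^{d-s}$-measure zero if $p=1$. Bounded plump sets are $d$-reverse doubling, so part (II) applies to them for all $s$ and $p$.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^d$ be any nonempty open set, $0<s<1$ and $1\le p<\infty$.

\noindent(I) If $\partial\Omega$ carries a nonzero measure of finite energy, then $\Wz\neq\W$.

\noindent(II) Assume that
\begin{equation}\label{H}\tag{H}
(1-s)p>d-1,\quad\text{or $\Omega$ is $\beta$-reverse doubling with $\beta>d-(1-s)p$.}
\end{equation}
Then $\Wz=\W$ if and only if $\partial\Omega$ carries no nonzero measure of finite energy.

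\noindent(III) If $sp>1$, then $\Wz=\W$ if and only if $\R^d\setminus\Omega$ is $(s,p)$-null.
\end{thm}

Parts (II) and (III) together cover every open set when $d=1$, when $p>d$, and when $d=p=2$ and $s\ne1/2$.

The closest earlier results known to us concern sets with the \emph{measure density condition}: $\mu(B(x,r))\ge cr^d$ for $x\in\Omega$ and $r\le1$. Functions on such sets extend to $\R^d$ (see \cite{JW}, and \cite{Zhou} for a converse), so classical potential theory applies. In this class and for $p=2$, Bogdan, Burdzy and Chen \cite{BBC} showed that density is equivalent to the polarity of $\partial\Omega$. They also related the question to the boundary behaviour of the censored stable process. Spaces defined by restriction from $\R^d$ are studied by Caetano \cite{Caetano}, by Chandler-Wilde, Hewett and Moiola \cite{CHM}, and by Hinz, Chandler-Wilde and Hewett \cite{HCH}, who allow a weakened measure density condition. On general open sets these spaces differ from $\W$.

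For general open sets, Warma \cite{Warma} describes $\Wz$ through a relative capacity, which is defined by minimising the norm of $\W$ itself. Lemma~\ref{lem:dual} below is a reformulation of the same kind. The point of Theorem~\ref{thm:main} is that its conditions no longer involve that norm. The size of $\partial\Omega$ alone cannot decide the question, as Example~\ref{ex:cantor} shows.

The next result needs no assumption on $\Omega$, $s$ or $p$. For $b\ge0$ let $\partial_b\Omega$ be the set of $x\in\partial\Omega$ at which $r^{-d-b}\mu(B(x,r))$ stays bounded away from $0$ and $\infty$ as $r\to0$. Thus $\partial_0\Omega$ consists of the boundary points at which $\Omega$ has positive lower density.

\begin{thm}\label{thm:null}
If $\partial\Omega$ is $(s,p)$-null, then $\Wz=\W$. If $\Wz=\W$, then $\partial_b\Omega$ is $(s-2b/p,\,p)$-null for every $0\le b<sp/2$. In particular, if $\partial\Omega\setminus\partial_0\Omega$ is $(s,p)$-null, then
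\[
\Wz=\W\iff\partial\Omega\text{ is $(s,p)$-null}.
\]
\end{thm}

This contains all three parts of \cite[Theorem 2]{DK} and answers the question in \cite[Example 15]{DK}; see Examples~\ref{ex:DK} and~\ref{ex:koch}. Under the measure density condition the last equivalence is the result of \cite{BBC} for $p=2$, and it is the expected statement for other $p$. For $p=1$, compare the trace inequalities on smooth and John domains in \cite{PS,HLLW}.

Parts (I) and (II) of Theorem~\ref{thm:main} rest on a version, for arbitrary open sets, of the theorem of Hedberg and Wolff \cite{HW}. We call $\nu$ a \emph{trace measure} for $\Omega$ if, for some $A<\infty$,
\begin{equation}\label{eq:trace}
\int|u|\,d\nu\le A\|u\|_{\W}\qquad\text{for all }u\in\Lip_c(\R^d).
\end{equation}
Here $\Lip_c(\R^d)$ is the space of Lipschitz functions with compact support.

\begin{thm}\label{thm:trace}
Every measure of finite energy is a trace measure, with $A\le C\E(\nu)$. If \eqref{H} holds, then every trace measure has finite energy, and $\E(\nu)\le CA$.
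\end{thm}

Finally, the range of parameters in Theorem~\ref{thm:main} is sharp, including its endpoint. The proof is in Section~\ref{sec:sharp}.

\begin{thm}\label{thm:sharp}
Let $sp\le1$ and $(1-s)p\le d-1$. There is a bounded connected open set $\Omega\subset\R^d$ such that $\Wz\ne\W$, although $\partial\Omega$ carries no nonzero measure of finite energy.
\end{thm}

For these parameters we do not characterise density on sets that satisfy neither \eqref{H} nor the hypothesis in the last sentence of Theorem~\ref{thm:null}.

\section{Geometrical definitions}\label{sec:geom}

Dyadic cubes are half-open and may have any size. We write $\ell(Q)$ for the side length of $Q$, $\widehat Q$ for its parent, and $3Q$ for the concentric cube of side $3\ell(Q)$. If $0<\mu(U)<\infty$, then $u_U$ is the mean of $u$ over $U\cap\Omega$. The notation $X\approx Y$ means $C^{-1}X\le Y\le CX$. Constants may depend on $d,s,p$ and on the constants in the hypotheses in force.

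\begin{defn}
Let $0<\beta\le d$. The set $\Omega$ is \emph{$\beta$-reverse doubling} if
\[
\mu(B(x,r))\le C\Big(\frac rR\Big)^\beta\mu(B(x,R))\qquad\text{for }x\in\Omega,\ 0<r\le R\le1.
\]
\end{defn}

The bound $R\le1$ may be replaced by any other finite bound, at the cost of changing $C$. The measure density condition implies that $\Omega$ is $d$-reverse doubling and that $\partial_0\Omega=\partial\Omega$. It holds for $\R^d$. It also holds for bounded \emph{plump} sets, that is, when $\Omega\cap B(x,r)$ contains a ball of radius $cr$ for all $x\in\overline\Omega$ and $r<\diam\Omega$.

\begin{defn}
A Borel set $E\subset\R^d$ is \emph{$(s,p)$-null} if $p>1$ and its Bessel capacity $C_{s,p}(E)$ is zero, or if $p=1$ and $\Hm^{d-s}(E)=0$.
\end{defn}

Countable unions of null sets are null. We use two further classical facts. Put
\[
n_k(\nu)=\big\|(\nu(Q))_{\ell(Q)=2^{-k}}\big\|_{\ell^{p'}},
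\]
where $Q$ runs over dyadic cubes.
\begin{itemize}
\item[(N1)] A Borel set fails to be $(s,p)$-null if and only if it carries a measure $\nu\ne0$ with $\big(2^{k(d-sp)/p}n_k(\nu)\big)_{k\ge0}\in\ell^{p'}$.
\item[(N2)] Let $p>1$ and $sp\le d$. Sets of finite $\Hm^{d-sp}$-measure are $(s,p)$-null, and $(s,p)$-null sets have Hausdorff dimension at most $d-sp$.
\end{itemize}
For $p>1$, (N1) is Wolff's inequality combined with the dual definition of capacity; see \cite{HW} and \cite[Chapter 2 and Section 4.5]{AH}. For $p=1$ it is Frostman's lemma \cite[Theorem 8.8]{Mattila}. For (N2) see \cite[Section 5.1]{AH}.

We next record some properties of $\lambda$. It is nonincreasing in $r$, and $\Omega\subset\Omega^*\subset\overline\Omega$. For $r>0$ and $r'\ge0$, the definition and the triangle inequality give
\begin{gather}
(2r)^{-N}\mu(B(x,r))\le\lambda(x,r)\le Cr^{-sp},\label{eq:size}\\
\lambda(x,r)\le\max\Big\{1,\frac{r'+|x-x'|}{r}\Big\}^N\lambda(x',r').\label{eq:harnack}
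\end{gather}
In particular $\lambda(Q)\approx\lambda(x,\ell(Q))$ for $x\in3Q$, and $\lambda(Q)\le3^N\lambda(\widehat Q)$. Hence
\begin{equation}\label{eq:Qj}
2^j<\lambda(Q)\le3^N2^j\quad\text{and}\quad\ell(Q)\le C2^{-j/(sp)}\qquad\text{for }Q\in\Q_j .
\end{equation}
So a given cube belongs to at most $C$ of the families $\Q_j$. Every $Q\in\Q_j$ has $\mu(3Q)>0$, because it meets $\overline\Omega$. The cubes of $\Q_j$ are disjoint, they cover $\Omega^*$, and each cube of $\Q_{j+1}$ lies in a cube of $\Q_j$.

\section{Lemmas}

The measure $\mu$ need not be doubling. The first lemma collects the two facts that we use instead.

\begin{lem}\label{lem:basic}
(a) For each $j$ we have $\sum_{Q\in\Q_j}\ind_{3Q}\le2\cdot3^d$.

\noindent(b) Let $x\in\R^d$, $r\ge0$, $t>0$ and $Y=\{y\in\Omega:\lambda(x,r+|x-y|)\le t\}$. Then
\[
\int_Y\frac{dy}{(r+|x-y|)^N}\le2^Nt .
\]
\end{lem}

\begin{proof}
(a) Let $Q,P$ be dyadic cubes with $3Q\cap3P\ne\emptyset$ and $\ell(P)\le\ell(Q)/2$. Then
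\[
5\diam P+|x_Q-x_P|\le\tfrac{13}2\diam P+\tfrac32\diam Q\le5\diam Q,
\]
so $\lambda(P)\ge\lambda(Q)$ by \eqref{eq:harnack}. Now suppose that $Q,Q'\in\Q_j$, that $3Q\cap3Q'\neq\emptyset$ and that $\ell(Q')\le\ell(Q)/4$. Taking $P=\widehat{Q'}$ gives $\lambda(\widehat{Q'})>2^j$, which contradicts the maximality of $Q'$. So the cubes $3Q$, $Q\in\Q_j$, that contain a given point have at most two different sizes. There are at most $3^d$ of each size.

(b) Assume $Y\neq\emptyset$ and let $\rho=\inf_{y\in Y}(r+|x-y|)$. Then $\lambda(x,\rho)\le t$ by monotone convergence, and $\rho+|x-y|\le2(r+|x-y|)$ on $Y$. The integral is therefore at most $2^N\lambda(x,\rho)\le2^Nt$.
\end{proof}

The following Poincar\'e inequality holds on every open set.

\begin{lem}\label{lem:poincare}
For $u\in\W$,
\[
\sum_{j\ge0}2^j\sum_{Q\in\Q_j}\int_{3Q}|u-u_{3Q}|^p\,d\mu\le C[u]_{\W}^p .
\]
\end{lem}

\begin{proof}
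For $Q\in\Q_j$ put $h_Q(y)=5\diam Q+|x_Q-y|$ and
\[
Y_{j,Q}=\{y\in\Omega:\lambda(x_Q,h_Q(y))>2^{j-N-1}\}.
\]
By Lemma~\ref{lem:basic}(b), $\int_{Y_{j,Q}}h_Q^{-N}\,dy\ge\lambda(Q)-2^{j-1}\ge2^{j-1}$. For every constant $c$ we have $\int_{3Q}|u-u_{3Q}|^pd\mu\le2^p\int_{3Q}|u-c|^pd\mu$. Take $c=u(y)$ and integrate in $y$ against $h_Q^{-N}$ to get
\[
2^j\int_{3Q}|u-u_{3Q}|^p\,d\mu\le2^{p+1}\int_{Y_{j,Q}}\int_{3Q\cap\Omega}\frac{|u(x)-u(y)|^p}{h_Q(y)^N}\,dx\,dy .
\]
It remains to show that, for fixed $x\neq y$, the sum of $h_Q(y)^{-N}$ over the pairs $(j,Q)$ with $x\in3Q$ and $y\in Y_{j,Q}$ is at most $C|x-y|^{-N}$.

Consider first the pairs with $\ell(Q)>|x-y|$. There are at most $C$ of them for each side length, and $h_Q(y)\ge\ell(Q)$. Their contribution is bounded by a geometric series with sum at most $C|x-y|^{-N}$.

If $\ell(Q)\le|x-y|$, then $h_Q(y)\approx|x-y|$ and $|x-x_Q|\le C|x-y|$. So \eqref{eq:harnack} gives $\lambda(x,|x-y|)\approx\lambda(x_Q,h_Q(y))$. The latter number lies between $2^{j-N-1}$ and $\lambda(Q)\le3^N2^j$. Hence at most $C$ values of $j$ occur, and by Lemma~\ref{lem:basic}(a) at most $C$ pairs. Each contributes at most $C|x-y|^{-N}$.
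\end{proof}

Assumption \eqref{H} enters only through the next lemma. When $\Omega$ is arbitrary, we let the cut-off function vary only on shells near which $\Omega$ has little mass.

\begin{lem}\label{lem:atoms}
Assume \eqref{H}. There is $\gamma>1/p$ such that for every $Q\in\bigcup_j\Q_j$ one can find a Lipschitz function $\psi_Q$ with $\ind_Q\le\psi_Q\le\ind_{3Q}$ and
\begin{equation}\label{eq:atom}
|\psi_Q(x)-\psi_Q(y)|\le C\Big(\frac{\lambda(Q)}{\lambda(x,|x-y|)}\Big)^{\gamma}\qquad\text{for }x,y\in\Omega,\ x\ne y .
\end{equation}
\end{lem}

\begin{proof}
In the first case of \eqref{H} put $\beta=1$. In both cases $0<N-\beta<p$, and we take $\gamma=1/(N-\beta)$. Write $\ell=\ell(Q)$ and $\varrho(x)=|x-x_Q|_\infty$.

We first choose a set $G\subset[\ell/2,\ell]$ with $|G|\ge\ell/4$. In the reverse doubling case let $G=[\ell/2,\ell]$. In the other case let $\bar\mu$ be the image under $\varrho$ of the restriction of $\mu$ to $\{\varrho\le3\ell\}$. Its total mass $m$ is at most $C\ell^N\lambda(Q)$. Let
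\[
G=\big\{\tau\in[\ell/2,\ell]:\ \bar\mu((\tau-r,\tau+r))\le24\,mr/\ell\ \text{ for all }r>0\big\}.
\]
The weak type $(1,1)$ inequality for the maximal function on $\R$ gives $|G|\ge\ell/4$.

Define
\[
\psi_Q(x)=\frac{|G\cap(\varrho(x),\infty)|}{|G|}.
\]
Then $\ind_Q\le\psi_Q\le\ind_{3Q}$, and $\psi_Q$ is $(4/\ell)$-Lipschitz.

Let $x,y\in\Omega$ and $h=|x-y|$, and assume that $\psi_Q(x)\ne\psi_Q(y)$. Some $\tau\in G$ lies between $\varrho(x)$ and $\varrho(y)$. Therefore $|\varrho(x)-\tau|\le h$ and $|x-x_Q|\le\sqrt d\,(\ell+h)$. If $h\ge\ell$, then $\lambda(x,h)\le C\lambda(Q)$ by \eqref{eq:harnack}, and \eqref{eq:atom} follows.

Let $h<\ell$. Then \eqref{eq:harnack} gives $\lambda(x,\ell)\le C\lambda(Q)$. We claim that
\begin{equation}\label{eq:growth}
\mu(B(x,r))\le C(r/\ell)^\beta\ell^N\lambda(Q)\qquad\text{for }h\le r\le\ell .
\end{equation}
In the reverse doubling case this follows from \eqref{eq:size}, since $\ell\le C$ by \eqref{eq:Qj}. In the other case, every $z\in B(x,r)$ satisfies $|\varrho(z)-\tau|<2r$ and $\varrho(z)\le3\ell$. Hence $\mu(B(x,r))\le48\,mr/\ell$, which is \eqref{eq:growth} with $\beta=1$.

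Split the integral defining $\lambda(x,h)$ into the part outside $B(x,\ell)$ and dyadic annuli inside it. By \eqref{eq:growth},
\[
\lambda(x,h)\le2^N\lambda(x,\ell)+C\sum_{k\ge0}\frac{\mu\big(B(x,\min\{2^kh,\ell\})\big)}{(2^kh)^{N}}\le C\Big(\frac\ell h\Big)^{N-\beta}\lambda(Q).
\]
Since $|\psi_Q(x)-\psi_Q(y)|\le4h/\ell$, this proves \eqref{eq:atom}.
\end{proof}

The functions $\psi_Q$ can be summed like the atoms of a Besov space, cf.~\cite{FJ}. Here the size of $\lambda(x,|x-y|)$ plays the role that the distance $|x-y|$ has in the classical argument.

\begin{lem}\label{lem:synth}
Assume \eqref{H}. Every finite sum $u=\sum_{j\ge0}\sum_{Q\in\Q_j}a_{j,Q}\psi_Q$ satisfies
\[
\|u\|_{\W}^p\le C\sum_{j\ge0}\sum_{Q\in\Q_j}2^j\mu(3Q)|a_{j,Q}|^p .
\]
\end{lem}

\begin{proof}
Put
\[
u_j=\sum_{Q\in\Q_j}a_{j,Q}\psi_Q,\qquad g_j=\sum_{Q\in\Q_j}|a_{j,Q}|\ind_{3Q},\qquad\alpha_j=2^{j/p}\|g_j\|_{L^p(\Omega)}.
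\]
By Lemma~\ref{lem:basic}(a) it suffices to prove that $\|u\|_{\W}\le C\|\alpha\|_{\ell^p}$. First, $\|u\|_{L^p(\Omega)}\le\sum_j2^{-j/p}\alpha_j\le C\|\alpha\|_{\ell^p}$.

For $k\in\mathbb Z$ let $\Sigma_k$ be the set of pairs $(x,y)$ of distinct points of $\Omega$ with $2^{k-1}<\lambda(x,|x-y|)\le2^k$. On $\Sigma_k$ we also have $\lambda(y,|x-y|)\le2^{N+k}$, by \eqref{eq:harnack}. So Lemma~\ref{lem:basic}(b) with $r=0$ shows that the integral of $\ind_{\Sigma_k}(x,y)|x-y|^{-N}$ in either variable is at most $C2^k$. By \eqref{eq:atom} and \eqref{eq:Qj},
\[
|u_j(x)-u_j(y)|\le C\min\{1,2^{(j-k)\gamma}\}\,\big(g_j(x)+g_j(y)\big)\qquad\text{on }\Sigma_k .
\]
With $\varepsilon=\min\{1/p,\,\gamma-1/p\}>0$ we obtain
\[
\Big(\iint_{\Sigma_k}\frac{|u_j(x)-u_j(y)|^p}{|x-y|^N}\,dy\,dx\Big)^{1/p}\le C\min\{1,2^{(j-k)\gamma}\}2^{(k-j)/p}\alpha_j\le C2^{-\varepsilon|j-k|}\alpha_j .
\]
The inequalities of Minkowski and Young now give
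\[
[u]_{\W}^p\le C\sum_{k\in\mathbb Z}\Big(\sum_{j\ge0}2^{-\varepsilon|j-k|}\alpha_j\Big)^p\le C\|\alpha\|_{\ell^p}^p.\qedhere
\]
\end{proof}

The next lemma reduces the density problem to trace measures. Its cut-off step follows \cite[Lemma 13]{DK}, and its duality step is standard in capacity theory. We will use the identity
\begin{equation}\label{eq:bump}
\int_{\R^d}\min\{1,|z|/r\}^p\,|z|^{-N}dz=Cr^{-sp}.
\end{equation}

\begin{lem}\label{lem:dual}
We have $\Wz\neq\W$ if and only if $\partial\Omega$ carries a nonzero trace measure.
\end{lem}

\begin{proof}
Suppose that $\Wz=\W$, and let $\nu$ be a trace measure on $\partial\Omega$. Take $u\in\Lip_c(\R^d)$ equal to $1$ on the support of $\nu$, and $u_n\in C_c^\infty(\Omega)$ tending to $u$ in $\W$. Then $\nu(\R^d)=\int|u-u_n|\,d\nu\to0$, so $\nu=0$.

Conversely, suppose that $\partial\Omega$ carries no nonzero trace measure, and let $K\subset\partial\Omega$ be compact. We claim that there are $u_n\in\Lip_c(\R^d)$ with $u_n>1$ on $K$ and $\|u_n\|_{\W}\to0$. If not, then for some $\delta>0$ the convex subsets
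\[
\{u|_K:u\in\Lip_c(\R^d),\ \|u\|_{\W}<\delta\}\qquad\text{and}\qquad\{g\in C(K):g>1\}
\]
of $C(K)$ are disjoint, and the second is open. By the Hahn--Banach theorem there are a nonzero signed measure $\nu$ on $K$ and a number $c$ such that $\int u\,d\nu\le c\le\int g\,d\nu$ for $u$ in the first set and $g$ in the second. The inequality for $g$ forces $\nu\ge0$. Replacing $u$ by $|u|$ does not increase its norm, so the inequality for $u$ gives \eqref{eq:trace} with $A=c/\delta$. This contradiction proves the claim.

The functions $v_n=\min\{1,|u_n|\}$ equal $1$ near $K$ and tend to $0$ in $\W$. After passing to a subsequence, they also tend to $0$ a.e.\ in $\Omega$.

Bounded functions with bounded support are dense in $\W$. To see this, truncate the values, multiply by $\eta(\cdot/R)$ for a fixed cut-off $\eta$, and use \eqref{eq:bump} and dominated convergence. So let $f\in\W$ be bounded and vanish outside a closed ball $B$, and take $K=\partial\Omega\cap B$. Then
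\[
\|fv_n\|_{\W}\le\|f\|_\infty\|v_n\|_{\W}+\Big(\int_\Omega\int_\Omega v_n(y)^p\frac{|f(x)-f(y)|^p}{|x-y|^N}\,dy\,dx\Big)^{1/p}\longrightarrow0 .
\]
The function $f(1-v_n)$ has compact support in $\Omega$. Its zero extension therefore lies in $W^{s,p}(\R^d)$, and mollification shows that $f(1-v_n)\in\Wz$. Hence $f\in\Wz$.
\end{proof}

The last lemma computes the energy where the density of $\Omega$ is known. Note that the density appears squared.

\begin{lem}\label{lem:compare}
Let $\theta(r)=r^b(\log(2/r))^q$ with $0\le b<sp$ and $q\in\R$. Let $K$ be a compact set such that $\mu(B(x,r))\approx r^d\theta(r)$ for $x\in K$ and $0<r\le1$. A measure $\nu$ carried by $K$ has finite energy if and only if
\[
\big(\theta(2^{-k})^{-2/p}\,2^{k(d-sp)/p}\,n_k(\nu)\big)_{k\ge0}\in\ell^{p'} .
\]
\end{lem}

\begin{proof}
Up to a logarithmic factor, $\Phi(r)=\theta(r)r^{-sp}$ is a negative power of $r$. Summing over dyadic annuli therefore gives $\lambda(x,r)\approx\Phi(r)$ for $x\in K$ and $r\le1$. In particular $K\subset\Omega^*$. Also, each $\Q_j$ has only finitely many cubes that meet $K$, so we may ignore finitely many $j$.

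For large $j$ let $k(j)$ be the least $k\ge0$ with $\Phi(2^{-k})\ge2^j$. The differences $k(j+1)-k(j)$ are bounded, and each value of $k(j)$ is taken at most $C$ times. If $Q\in\Q_j$ meets $K$, then $\Phi(\ell(Q))\approx2^j$ by \eqref{eq:Qj}. Consequently
\[
\ell(Q)\approx2^{-k(j)}\qquad\text{and}\qquad2^j\mu(3Q)\approx\theta(\ell(Q))^2\ell(Q)^{d-sp}.
\]
Splitting each cube of a disjoint family into at most $C$ pieces changes the $\ell^{p'}$ norm of the masses by a bounded factor. Hence $\|(\nu(Q))_{Q\in\Q_j}\|_{\ell^{p'}}\approx n_{k(j)}(\nu)$ and $n_{k+1}(\nu)\approx n_k(\nu)$. The lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:null} and \ref{thm:trace}}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $\nu$ have finite energy and let $u\in\Lip_c(\R^d)$. For $Q\in\Q_0$ put $c_{0,Q}=u_{3Q}$. For $Q\in\Q_j$ with $j\ge1$ put $c_{j,Q}=u_{3Q}-u_{3P}$, where $P$ is the cube of $\Q_{j-1}$ that contains $Q$.

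A point $x\in\Omega^*$ lies in exactly one cube $Q_j(x)\in\Q_j$ for each $j$, and these cubes shrink to $x$ by \eqref{eq:Qj}. Since $u$ is continuous, $u(x)=\sum_jc_{j,Q_j(x)}$. H\"older's inequality gives
\[
\int|u|\,d\nu\le\sum_{j}\sum_{Q\in\Q_j}\nu(Q)|c_{j,Q}|\le\E(\nu)\Big(\sum_j\sum_{Q\in\Q_j}2^j\mu(3Q)|c_{j,Q}|^p\Big)^{1/p}.
\]
By Jensen's inequality and Lemma~\ref{lem:basic}(a), the terms with $j=0$ add up to at most $C\|u\|_{L^p(\Omega)}^p$. For $j\ge1$ the same two facts, together with the inclusion $3Q\subset3P$, give
\[
\sum_{Q\in\Q_j}\mu(3Q)|c_{j,Q}|^p\le C\sum_{P\in\Q_{j-1}}\int_{3P}|u-u_{3P}|^p\,d\mu .
\]
Now Lemma~\ref{lem:poincare} yields \eqref{eq:trace} with $A=C\E(\nu)$.

Conversely, assume \eqref{H} and \eqref{eq:trace}. Apply \eqref{eq:trace} to the sums in Lemma~\ref{lem:synth} with $a_{j,Q}\ge0$. Since $\psi_Q\ge\ind_Q$, we get
\[
\sum_{j,Q}a_{j,Q}\,\nu(Q)\le CA\Big(\sum_{j,Q}2^j\mu(3Q)\,a_{j,Q}^p\Big)^{1/p}.
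\]
Thus $\E(\nu)\le CA$ by the duality of $\ell^p$ and $\ell^{p'}$.

It remains to prove that $\nu(K)=0$ for every compact set $K$ disjoint from $\Omega^*$. For $x\in K$,
\[
r^{-N}\mu(B(x,r))\le\int_{\Omega\cap B(x,r)}|x-y|^{-N}dy\longrightarrow0\qquad\text{as }r\to0 .
\]
Let $\varepsilon>0$. By compactness and the Vitali covering lemma there are finitely many disjoint balls $B(x_i,r_i)$, with $x_i\in K$ and $r_i\le1$, such that the balls $B(x_i,3r_i)$ cover $K$ and $\mu(B(x_i,6r_i))\le\varepsilon r_i^N$. Choose $(1/r_i)$-Lipschitz functions $\phi_i$ with $\ind_{B(x_i,3r_i)}\le\phi_i\le\ind_{B(x_i,6r_i)}$. By \eqref{eq:bump},
\[
\|\phi_i\|_{\W}^p\le Cr_i^{-sp}\mu(B(x_i,6r_i))\le C\varepsilon r_i^d .
\]
The function $u=\max_i\phi_i$ equals $1$ on $K$. It satisfies $u^p\le\sum_i\phi_i^p$ and $|u(x)-u(y)|^p\le\sum_i|\phi_i(x)-\phi_i(y)|^p$. Therefore
\[
\nu(K)^p\le A^p\|u\|^p_{\W}\le CA^p\varepsilon\sum_ir_i^d\le CA^p\varepsilon\,|K+B(0,1)| .
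\]
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, cases I and II]
Combine Theorem~\ref{thm:trace} with Lemma~\ref{lem:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
We first show that
\begin{equation}\label{eq:nocharge}
\text{a trace measure for $\Omega$ vanishes on every $(s,p)$-null set.}
\end{equation}
Let $\nu$ be a trace measure and let $E$ be a Borel set with $\nu(E)>0$. Since $\|u\|_{\W}\le\|u\|_{W^{s,p}(\R^d)}$, the restriction $\nu|_E$ is a trace measure for $\R^d$. The set $\R^d$ satisfies \eqref{H}. Apply Theorem~\ref{thm:trace} and Lemma~\ref{lem:compare} to $\R^d$, with $\theta=1$. They show that $\nu|_E$ satisfies the condition in (N1), so $E$ is not null. This proves \eqref{eq:nocharge}, and the first assertion follows from Lemma~\ref{lem:dual}.

For the second assertion, note that $\partial_b\Omega$ is the union of the compact sets
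\[
K_n=\big\{x\in\partial\Omega:\ |x|\le n,\ \ n^{-1}r^{d+b}\le\mu(B(x,r))\le nr^{d+b}\ \text{ for all }0<r\le1\big\}.
\]
If $\partial_b\Omega$ is not $(s-2b/p,p)$-null, then neither is some $K_n$. By (N1), this $K_n$ carries a measure $\nu\ne0$ with $\big(2^{k(d-sp+2b)/p}n_k(\nu)\big)_k\in\ell^{p'}$. By Lemma~\ref{lem:compare} with $\theta(r)=r^b$, the measure $\nu$ has finite energy. Hence $\Wz\ne\W$ by case I.

The final equivalence follows by taking $b=0$.
\end{proof}

In case III we use the reduction to lines of Loss and Sloane \cite{LS}. Their Hardy inequality already rules out density on bounded domains when $sp>1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, case III]
If $\R^d\setminus\Omega$ is null, then so is $\partial\Omega$, and Theorem~\ref{thm:null} gives density. Conversely, assume that $\Wz=\W$. It suffices to prove that $|\R^d\setminus\Omega|=0$. Indeed, in that case $\partial_0\Omega=\R^d\setminus\Omega$, and this set is null by Theorem~\ref{thm:null}.

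Suppose instead that some ball $B$ has $|B\cap\Omega|>0$ and $|B\setminus\Omega|>0$. Take $\phi\in C_c^\infty(\R^d)$ equal to $1$ on $B$, and $u_n\in C_c^\infty(\Omega)$ such that $w_n=\phi-u_n\to0$ in $\W$. For Borel functions $g\ge0$, polar coordinates give
\[
\iint g(x,y)\,dy\,dx=\frac12\int_{S^{d-1}}\int_{\omega^\perp}\iint_{\R^2}g(z+t\omega,z+t'\omega)\,|t-t'|^{d-1}\,dt\,dt'\,dz\,d\omega .
\]
So $[w_n]^p_{\W}$ is a constant multiple of the integral, over all lines $L$, of the one-dimensional quantities $[w_n]^p_{W^{s,p}(\Omega\cap L)}$. By Fubini's theorem the same is true of the $L^p$ norms. After passing to a subsequence, $w_n\to0$ in $W^{s,p}(\Omega\cap L)$ for almost every line $L$.

The same formula with $g(x,y)=\ind_{B\cap\Omega}(x)\ind_{B\setminus\Omega}(y)$ shows that a set of lines of positive measure meets both $B\cap\Omega$ and $B\setminus\Omega$. On such a line there is a bounded open interval $I\subset\Omega\cap L$ with an endpoint $\xi\in B\setminus\Omega$, and $w_n(\xi)=1$ for all $n$. But $W^{s,p}(I)$ embeds continuously in $C(\overline I)$, because $sp>1$. This is a contradiction.
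\end{proof}

\begin{example}[Assouad codimensions]\label{ex:DK}
Let $\Omega$ be bounded. If $sp$ is less than the lower Assouad codimension of $\partial\Omega$, then $\Hm^{d-sp}(\partial\Omega)=0$. If $\partial\Omega$ is $(d-sp)$-homogeneous, then $\Hm^{d-sp}(\partial\Omega)<\infty$. In the first case, and in the second if $p>1$, the boundary is null and density holds.

If $sp$ exceeds the upper Assouad codimension, then $\dim_H\partial\Omega>d-sp$, because the lower Assouad dimension of a compact set is at most its Hausdorff dimension \cite[Section 2]{KLV}. The boundary is then not null, so density fails if $\Omega$ is plump. Thus Theorem~\ref{thm:null} contains \cite[Theorem 2]{DK}.
\end{example}

\begin{example}[Koch snowflake]\label{ex:koch}
The snowflake domain in $\R^2$ is plump, and its boundary has positive and finite Hausdorff measure in dimension $\log4/\log3$. By Theorem~\ref{thm:null}, $C_c^\infty(\Omega)$ is dense in $W^{s,1}(\Omega)$ if and only if $s<2-\log4/\log3$. In particular density fails at $s=2-\log4/\log3$, the case left open in \cite[Example 15]{DK}.
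\end{example}

\begin{example}[Thin sets on the line]\label{ex:cantor}
Let $F$ be the ternary Cantor set and let $0<b<\frac12\log_32$. In each bounded gap of $F$, of length $L$, place the concentric open interval of length $L^{1+b}$. Let $\Omega$ be the union of these intervals. Then $\partial\Omega$ is the union of $F$ and a countable set, and $\mu(B(x,r))\approx r^{1+b}$ for $x\in F$ and $r\le1$.

Let $2b<sp\le1$. Measures of finite energy have no atoms, by Theorem~\ref{thm:trace} and \eqref{eq:nocharge}. So by Theorem~\ref{thm:main}(II), Lemma~\ref{lem:compare} and (N1), density holds if and only if $F$ is $(s-2b/p,p)$-null. For $sp>1$ density fails by Theorem~\ref{thm:main}(III). On a bounded set, density is equivalent to $\ind_\Omega\in\Wz$ \cite[Lemma 13]{DK}, so it is preserved when $s$ decreases. Altogether, for $p>1$,
\[
\Wz=\W\iff sp\le1-\log_32+2b .
\]
For $p=1$ the same holds with strict inequality. The threshold takes every value in $(1-\log_32,\,1)$ as $b$ varies, although the boundary changes only by a countable set.
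\end{example}

\section{The range $(1-s)p\le d-1$}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp} with a tree of thin tubes converging to a Cantor set. Its hypothesis gives $d\ge2$ and $p+1\le N$. In this range all scales between the width and the length of a tube contribute to the seminorm, and the energy does not register this gain. At the endpoint $p+1=N$ the gain is logarithmic, for the same reason that makes the Gagliardo seminorm diverge at $s=1$, cf.~\cite{BBM}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: the domain.} Choose $a\in(0,1/2)$ so close to $1/2$ that the number $D<d$ defined by $a^{-D}=2^d$ exceeds $d-sp$. Put
\[
b=\frac{D-d+sp}2\in\Big(0,\frac{sp}2\Big),\qquad\theta(r)=r^b\Big(\log\frac2r\Big)^{(2p-3)/4}.
\]
Then
\begin{equation}\label{eq:theta}
\theta(r)^2r^{d-sp}=r^D\Big(\log\frac2r\Big)^{p-3/2}.
\end{equation}
For $e\in\{-1,1\}^d$ let $S_e(x)=ax+(1-a)e$. For a word $v=e_1\dots e_n$ of length $|v|=n\ge0$ let $S_v=S_{e_1}\circ\dots\circ S_{e_n}$ and $J_v=S_v([-1,1]^d)$. The attractor $F$ of these maps is the $d$-th power of a Cantor set in $[-1,1]$ that contains neither $0$ nor $\pm(1-a)$.

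Join $0$ to each point $(1-a)e$ by changing one coordinate at a time, and let $\Gamma$ be the union of these polygonal paths. As $d\ge2$, every point of $\Gamma$ has a coordinate in $\{0,\pm(1-a)\}$. Hence
\[
2\delta:=\dist\big(\Gamma,\,F\cup\partial[-1,1]^d\big)>0.
\]
Let $\varepsilon_n=c_0\theta(a^n)^{1/(d-1)}$, where $c_0>0$ is so small that $\varepsilon_n\le\delta$ for all $n$. Define
\[
T_v=\{x:\dist(x,S_v\Gamma)<a^{n}\varepsilon_{n}\}\quad\text{for }|v|=n,\qquad\Omega=\bigcup_vT_v .
\]
Each $T_v$ is connected and meets every $T_{ve}$, so $\Omega$ is a bounded connected open set. For $|v|=n$ we have
\[
T_v\subset J_v,\qquad|T_v|\approx a^{nd}\theta(a^n),\qquad\dist(x,F)\approx a^n\ \text{ for }x\in T_v .
\]
Since the cubes $J_v$ of one generation are disjoint, the sets $T_v$ have bounded overlap. They are also locally finite away from $F$, so $F\subset\partial\Omega\subset F\cup\bigcup_v\partial T_v$.

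Let $x\in F$ and $r\le1$. The ball $B(x,r)$ contains some $T_v$ with $a^{|v|}\approx r$. It meets $T_v$ with $|v|=k$ only if $a^k\le Cr$, and then for at most $C(r/a^k)^D$ words $v$. Summing over $k$ and using $d+b>D$, we find
\begin{equation}\label{eq:vol}
\mu(B(x,r))\approx r^d\theta(r).
\end{equation}

\emph{Step 2: there is no measure of finite energy.} Let $\nu$ be a measure of finite energy on $\partial\Omega$. Each $T_v$ is a finite union of bounded convex sets, so $\Hm^{d-1}(\partial T_v)<\infty$. As $sp\le1$, the set $\partial T_v$ is $(s,p)$-null. By Theorem~\ref{thm:trace} and \eqref{eq:nocharge}, $\nu$ is carried by $F$. Lemma~\ref{lem:compare}, \eqref{eq:vol} and \eqref{eq:theta} now give
\[
\big((k+1)^{-1+3/(2p)}\,2^{kD/p}\,n_k(\nu)\big)_{k\ge0}\in\ell^{p'} .
\]
The set $F$ meets at most $C2^{kD}$ dyadic cubes of side $2^{-k}$, so $\nu(F)\le C2^{kD/p}n_k(\nu)$ by H\"older's inequality. The sequence $(k+1)^{-1+3/(2p)}$ is not in $\ell^{p'}$, for any $p\ge1$. Hence $\nu=0$.

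\emph{Step 3: an estimate on a pair of tubes.} Fix $v$ with $|v|=n$ and a letter $e$. Put $T=T_v\cup T_{ve}$, $L=a^n$ and $w=a^n\varepsilon_n$. We claim that for $u\in C_c^\infty(\Omega)$
\begin{equation}\label{eq:tube}
|u_{T_v}-u_{T_{ve}}|^p\le C\,2^{nd}(n+1)^{1/2-p}\,[u]^p_{W^{s,p}(T)} .
\end{equation}
The set $T$ is connected. It is a union of boundedly many neighbourhoods, of width comparable to $w$, of segments of length comparable to $L$. Therefore
\[
|T\cap B(x,h)|\approx hw^{d-1}\qquad\text{for }x\in T,\ w\le h\le L .
\]
For subsets $U,V$ of $T$ of positive measure let
\[
\Delta(U,V)=\Big(\frac1{|U||V|}\int_U\int_V|u(x)-u(y)|^p\,dy\,dx\Big)^{1/p}.
\]
By Minkowski's inequality, $\Delta$ satisfies the triangle inequality.

Fix $h\in[w,L]$. Let $\{z_i\}$ be a maximal $h$-separated subset of $T$ and let $U_i=T\cap B(z_i,h)$. These sets cover $T$ with bounded overlap, and there are at most $CL/h$ of them. Since $T$ is connected, any two of them are joined by a chain of distinct sets $U_i$ in which consecutive members intersect. Points of two intersecting sets are less than $4h$ apart. The triangle inequality and H\"older's inequality give, for all $i$ and $i'$,
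\[
\Delta(U_i,U_{i'})^p\le\frac{C(L/h)^{p-1}}{(hw^{d-1})^2}\,I(h),\qquad I(h)=\iint_{\substack{x,y\in T\\|x-y|<4h}}|u(x)-u(y)|^p\,dy\,dx .
\]
Since $\sum_i|U_i|\le C|T|$, the same bound holds for $\Delta(T,T)^p$. Since $|T_v|\approx|T_{ve}|\approx|T|$, it also holds for $|u_{T_v}-u_{T_{ve}}|^p$. Using $p+1\le N$, we obtain
\[
|u_{T_v}-u_{T_{ve}}|^p\le C\,\frac{(L/h)^{p+1}}{L^2w^{2d-2}}\,I(h)\le C\,\frac{L^{N-2}}{w^{2d-2}}\,h^{-N}I(h).
\]
Now sum over the values $h=2^{-i}L$ in $[w,L]$. There are at least $c(n+1)$ of them, because $\varepsilon_n$ decays exponentially. Moreover $\sum_hh^{-N}I(h)\le C[u]^p_{W^{s,p}(T)}$. Finally, by \eqref{eq:theta},
\[
\frac{L^{N-2}}{w^{2d-2}}\approx\frac{1}{\theta(L)^2L^{d-sp}}\approx2^{nd}(n+1)^{3/2-p}.
\]
This proves \eqref{eq:tube}.

\emph{Step 4: density fails.} Let $u\in C_c^\infty(\Omega)$ and $M_n=2^{-nd}\sum_{|v|=n}u_{T_v}$. Then $M_n=0$ for large $n$, because the tubes of generation $n$ approach $F\subset\partial\Omega$. By Jensen's inequality and \eqref{eq:tube},
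\[
|M_n-M_{n+1}|\le C(n+1)^{-1+1/(2p)}\Big(\sum_{|v|=n}\sum_e[u]^p_{W^{s,p}(T_v\cup T_{ve})}\Big)^{1/p}.
\]
The sequence $(n+1)^{-1+1/(2p)}$ belongs to $\ell^{p'}$, and the sets $T_v\cup T_{ve}$ have bounded overlap. Summing over $n$ and applying H\"older's inequality, we get
\[
|u_{T_\emptyset}|=|M_0|\le C[u]_{\W}.
\]
This inequality extends by continuity to $\Wz$. It fails for $\ind_\Omega\in\W$, so $\Wz\ne\W$.
\end{proof}

\end{document}
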